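# On the asymptotic Weyl problem in Minkowski space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider two complete, simply connected surfaces of pinched negative curvature, and a quasi-symmetric homeomorphism between their ideal boundaries. We show that they embed isometrically in $\mathbb R^{2,1}$, in an essentially unique way, as a future- and past-convex pair of finite width whose gluing map is this homeomorphism. We also show that every complete, simply connected surface of negative curvature embeds smoothly and isometrically in $\mathbb R^{2,1}$. For visibility surfaces, we parametrise the embeddings with surjective Gauss map by circle homeomorphisms.

## 1 - Introduction.

**1.1 - Pairs of complete convex surfaces.** The Weyl problem asks to what extent convex surfaces are described by their induced metrics. It is now well understood for surfaces invariant under a cocompact group. In Minkowski space, Smith proves in [21] that any two negatively curved metrics on a closed surface are induced on a unique equivariant pair of convex surfaces. Fillastre & Prosanov treat the polyhedral case in [12]. For hyperbolic space, see Labourie [15], Schlenker [19] and Dular & Schlenker [10]. For anti-de Sitter space, see Prosanov, Schlenker & Smith [18].

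In the survey [20], Schlenker proposes to extend such statements to unbounded surfaces in hyperbolic, anti-de Sitter and Minkowski geometry, with equivariance replaced by data at infinity. In the first two geometries, Bonsante, Danciger, Maloni & Schlenker prove existence for constant curvature and quasi-symmetric gluing maps in [4]. In Minkowski space, Bonsante & Seppi [7] construct convex surfaces with prescribed curvature and null support planes, but we know of no result prescribing a pair of metrics and a gluing map. This is the problem we solve here.

By a *Hadamard surface* we mean a smooth, oriented, complete, simply connected riemannian surface $M$ of curvature $K<0$. It is *pinched* whenever $-\Lambda\leq K\leq-1/\Lambda$ for some $\Lambda$. A homeomorphism between the ideal boundaries of two pinched surfaces is *quasi-symmetric* whenever it is induced by a quasi-isometry. After uniformisation this is the usual notion, since a pinched metric is bi-Lipschitz to the Poincaré metric of its conformal class [24].

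Every smooth isometric immersion $X:M\to\mathbb R^{2,1}$ is an embedding onto the entire graph of a strictly convex or strictly concave function. We call it *future-convex* or *past-convex* accordingly. We always suppose that its projection onto the horizontal plane preserves orientation. Its future-oriented unit normal is the *Gauss map* $N:M\to\mathbb H^2$, which is a diffeomorphism onto its image. We say that $X$ is *full* whenever $N$ is surjective. Its *support function* is then
$$u(y):=\langle X(N^{-1}(y)),y\rangle.$$

A *pair* consists of a full future-convex embedding $X_+$ of $M_+$ and a full past-convex embedding $X_-$ of $M_-$. Its *width* is $\sup|u_+-u_-|$. Equivariant pairs over closed surfaces have finite width, and the two surfaces of any pair of finite width have the same null support planes. When $M_\pm$ are pinched and the width is finite, the Gauss maps are quasi-isometries (Lemma 2.3.2). The *gluing map*
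$$\partial N_-^{-1}\circ\partial N_+:\partial_\infty M_+\to\partial_\infty M_-$$
is then quasi-symmetric.

**Theorem 1.1.1**

*Let $M_\pm$ be pinched Hadamard surfaces and let $\sigma:\partial_\infty M_+\to\partial_\infty M_-$ be an orientation-preserving quasi-symmetric homeomorphism. There exists a pair $(X_+,X_-)$ of finite width with gluing map $\sigma$. It is unique up to the action of $\mathrm{SO}_0(2,1)\ltimes\mathbb R^{2,1}$.*

**Remark 1.1.1.** No bound on the derivatives of the curvature is required. Uniqueness is established in Section 3.3, and existence in Section 5.2.

In particular, the theorem of [21] extends to surfaces of any topological type.

**Corollary 1.1.2**

*Let $g_\pm$ be mutually bi-Lipschitz, complete metrics of pinched negative curvature on a connected, oriented surface $\Sigma$. Up to ambient isometry, their universal covers embed isometrically as a unique pair of finite width whose Gauss maps remain a bounded distance apart. This pair is equivariant under a representation of $\pi_1(\Sigma)$ whose linear part is discrete and faithful.*

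**1.2 - A single surface.** We say that $M$ is a *visibility surface* whenever any two of its ideal points are joined by a geodesic. This holds, for example, when $\sup K<0$.

**Theorem 1.2.1**

*Let $M$ be a visibility surface. The Gauss map of every full future-convex embedding of $M$ extends to a homeomorphism $\partial N:\partial_\infty M\to\partial_\infty\mathbb H^2$. The map $X\mapsto\partial N$ is a bijection from the set of these embeddings, modulo translations, onto the set of all orientation-preserving homeomorphisms.*

The Gauss maps of these embeddings are precisely the orientation-preserving one-harmonic diffeomorphisms of Trapani & Valli [23] from $M$ to $\mathbb H^2$ (see [21] and [13]). Thus every orientation-preserving homeomorphism $\partial_\infty M\to\partial_\infty\mathbb H^2$ has a unique one-harmonic extension. For $M=\mathbb H^2$ and quasi-symmetric boundary values, this is the minimal lagrangian extension of Bonsante & Schlenker [6].

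The existence argument needs no hypothesis at infinity, and also yields

**Theorem 1.2.2**

*Every Hadamard surface admits a smooth, proper isometric embedding in $\mathbb R^{2,1}$.*

Chen & Yin prove this in [9] under the hypothesis $\sup K<0$.

**1.3 - Convexity along a leaf.** The idea of [21], which builds on [5] and [23], is to add the total mean curvatures of the two surfaces, viewed as functions over Teichmüller space. The solution is the critical point of the sum, and it is unique because both terms are strictly convex.

In our setting both terms are infinite, but their convexity can be localised. On a closed surface, the derivative of the total mean curvature along the twist about a closed geodesic with unit normal $n$ is, up to a constant, the period of $\langle dX,n\rangle$. Convexity suggests that this period should increase under twisting, as in the work of Kerckhoff [14] and Bonahon [3] on length functions. We show that this monotonicity holds *pointwise*, along a curve shadowing a leaf of the earthquake between two given solutions (Lemma 3.3.1). Adding the contributions of the two surfaces, as in [21], gives a strictly monotone function. We then show that it tends to zero at both ends of the leaf, which is absurd.

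For existence, we apply [21] to closed surfaces which approximate the data, a scheme also used in [4]. The limit is controlled by an a priori bound on the width (Theorem 4.2.1).

Two further ingredients have earlier sources. Comparing isometric surfaces through the rotations between their frames is classical [17]. The map $s$ of Section 3.1 is the spacelike surface in anti-de Sitter space whose left and right Gauss maps are the two given Gauss maps (c.f. [16] and [6]).

## 2 - Preliminaries.

**2.1 - Linear algebra.** Identify $\mathbb R^{2,1}$ with the trace-free real $2\times2$ matrices, with $\langle a,b\rangle:=\frac12\mathrm{Tr}(ab)$, so that $ab+ba=2\langle a,b\rangle$. The group $\mathrm{SL}(2,\mathbb R)$ acts isometrically by conjugation. Let
$$e_0:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad e_1:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e_2:=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
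with $e_0\in\mathbb H^2$. The complex structure of $T_y\mathbb H^2$ is $v\mapsto yv=-vy$. For all $F\in\mathrm{SL}(2,\mathbb R)$, we have $e_0F^{-1}=F^te_0$.

The map $\lambda\mapsto\lambda\lambda^te_0$ identifies $\mathbb{RP}^1$ equivariantly with $\partial_\infty\mathbb H^2$, over which we use the coordinate $p=\lambda_1/\lambda_2$. For a unit spacelike vector $T$, let $H(T)$ be the closed half-plane $\{\langle T,\cdot\rangle\geq0\}$, together with its ideal arc. The ideal arc of $H(e_1)$ is the projectivised positive quadrant.

Let $X$ be a future-convex embedding of $(M,g)$, with shape operator $B>0$, and let $J$ be the complex structure of $M$. Then
$$dX\circ J=N\,dX,\qquad dN=dX\circ B,\qquad\nabla dX=g(B\cdot,\cdot)N,\qquad\mathrm{Det}(B)=-K.\tag{2.1}$$
Orthogonal projection onto a spacelike plane does not decrease distances. Over this plane, $X(M)$ is the graph of a convex function $w$ with
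$$\mathrm{Det}(D^2w)=-K\,(1-|Dw|^2)^2.\tag{2.2}$$
By convexity, for all $y\in N(M)$, we have $u(y)=\max_x\langle X(x),y\rangle$.

**2.2 - Half-planes.** Let $c$ be a unit-speed geodesic of $M$. Denote $T:=dX(\dot c)$ and write $B\dot c=\kappa\dot c+\tau J\dot c$, so that $\kappa>0$ and $\dot T=\kappa N$. Let $F(t)\in\mathrm{SL}(2,\mathbb R)$ be a continuous family conjugating $(e_0,e_1,e_2)$ to $(N,T,NT)$. By (2.1),
$$F^{-1}\dot F=\frac12e_0(\kappa e_1+\tau e_2)=\frac12\begin{pmatrix}-\tau&\kappa\\\kappa&\tau\end{pmatrix}.\tag{2.3}$$

**Lemma 2.2.1**

*For $t>0$, the matrix $P:=F(0)^{-1}F(t)$ has positive entries, and*
$$P_{11}P_{22}\geq\cosh^2\Big(\frac12\int_0^t\kappa\Big).$$
*In particular, $H(T(t))$ lies in the interior of $H(T(0))$.*

**Proof:** Positivity holds because the off-diagonal entries of (2.3) are positive. The function $m:=P_{11}P_{22}=1+P_{12}P_{21}$ satisfies
$$\dot m=\tfrac12\kappa(P_{12}P_{22}+P_{11}P_{21})\geq\kappa\sqrt{m(m-1)},$$
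and the inequality follows by integration. Finally, the ideal arc of $H(T(t))$ is the image under $F(t)$ of the positive quadrant. $\square$

Note that the boundary of $H(T(t))$ passes through $N(c(t))$. Given $\varphi:\partial_\infty M\to\partial_\infty\mathbb H^2$, we say that $X$ is *directed* by $\varphi$ whenever $\varphi(\zeta)\in H(dX(v))$ for every ideal point $\zeta$ and every unit vector $v$ pointing to $\zeta$. Equivalently, $dX(v)$ makes an angle of at most $\pi/2$ with the direction of $\varphi(\zeta)$.

**Lemma 2.2.2**

*When $M$ is a visibility surface, the following are equivalent.*

1. *$X$ is full.*
2. *Along every geodesic ray, $H(T(t))$ decreases to a point.*
3. *$N$ extends to a homeomorphism of closed disks.*
4. *$X$ is directed by a homeomorphism.*

*The homeomorphism in (4) is then $\partial N$.*

**Proof:** If (2) fails along $c$, then $T(t)$ has a limit $T_\infty$ and $X(c(t))=tT_\infty+o(t)$. Since $\langle X,y\rangle$ is bounded above for every $y\in N(M)$, the set $N(M)$ misses the interior of $H(T_\infty)$. Thus (1) implies (2).

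Suppose (2). By Dini's theorem, the half-planes shrink uniformly over the rays from a base point, so that $N$ extends continuously to the closed disk. In particular, $N$ is proper, and therefore surjective. By Lemma 2.2.1, the two ends of any geodesic have distinct images, and (3) follows by visibility. Next, (3) trivially implies (1), and it implies (4) because $N(c(t))\in H(T(0))$ for all $t>0$.

Suppose finally that $X$ is directed by a homeomorphism $\varphi$, and that (2) fails along $c$. Let $\zeta$ be any ideal point such that $\varphi(\zeta)$ is interior to the ideal arc of $H(T_\infty)$. The half-planes of the ray from $c(0)$ to $\zeta$ contain $\varphi(\zeta)$ and meet $N(M)$, so they cannot decrease to a point. Uncountably many rays from $c(0)$ therefore have limiting tangents. For two of them, $c'$ and $c''$, the horizontal projections of these limits differ by less than $1$. Hence $d(c'(t),c''(t))\leq t+o(t)$. This is absurd, since $d(c'(t),c''(t))/t\to2$ in a visibility surface [8]. Thus (4) implies (2), and the half-planes decrease to $\varphi(\zeta)$. $\square$

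**2.3 - Pairs of finite width.** Given a pair of finite width $W$, denote $X_1:=X_+$ and $X_2:=-X_-$. Both are future-convex, with Gauss maps $N_1=N_+$ and $N_2=N_-$, and
$$f:=-(u_1+u_2)$$
satisfies $\sup|f|=W$. Let $X$ be either of $X_1$ and $X_2$. For $y\in\mathbb H^2$ we write $X[y]:=X(N^{-1}(y))$, and we define
$$D(y',y):=u(y')-\langle X[y],y'\rangle=\langle X[y']-X[y],y'\rangle\geq0.$$

**Lemma 2.3.1**

*For all $y$, the vector $Z:=X_1[y]+X_2[y]$ lies in the closed future cone, and $0\leq-\langle Z,y\rangle=f(y)\leq W$. Furthermore, with $\delta:=d(y,y')$,*
$$D(y',y)\leq We^\delta\qquad\text{and}\qquad d(N^{-1}(y),N^{-1}(y'))\leq2We^{2\delta}.\tag{2.4}$$

**Proof:** For all $y'$, we have $\langle Z,y'\rangle\leq-f(y')\leq W$, which proves the first assertion. Hence
$$D_1(y',y)+D_2(y',y)=-f(y')-\langle Z,y'\rangle\leq We^\delta.$$
Now normalise so that $y=e_0$ and $X[y]=0$. Letting $y'$ tend to infinity in this inequality gives
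$$\langle X(x),e_0+e\rangle\leq2W\tag{2.5}$$
for all $x\in M$ and every horizontal unit vector $e$. Write $X[y']=he_0+v$, with $v$ horizontal. By (2.5), $|v|-h\leq2W$. Since $D(y',y)\geq0$, we have $h\leq|v|\tanh\delta$. Thus $|v|\leq2We^{2\delta}$, and $|v|$ bounds the intrinsic distance. $\square$

We will use the strict convexity theorem of Alexandrov and Heinz (see [11]) in the following form. Let $w$ be a convex function on a planar disk about $0$, with $|Dw|$ bounded above and $\mathrm{Det}(D^2w)$ bounded below by a positive constant. Then, on any smaller concentric circle, $w(z)-w(0)-Dw(0)\cdot z$ has a positive lower bound depending only on these bounds and the radii.

**Lemma 2.3.2**

*Suppose that $M$ is pinched. Then, with constants depending only on $\Lambda$ and an upper bound for $W$,*

1. *$N$ is a quasi-isometry,*
2. *for every future null vector $\xi$, the function $b_\xi:=\sup\langle X,\xi\rangle-\langle X,\xi\rangle$ satisfies $C^{-1}\leq b_\xi/|\langle N,\xi\rangle|\leq C$, and*
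3. *$\int\kappa\geq L/C-C$ along every geodesic segment of length $L$.*

**Proof:** Normalise again so that $y=e_0$ and $X[y]=0$. Let $\bar u$ be the Legendre transform of the function $w$ of (2.2). It is defined over the Klein disk, and $D(y',y)=\cosh(\delta)\bar u(z)$, where $z$ represents $y'$. By (2.2), $\mathrm{Det}(D^2\bar u)\geq1/\Lambda$. By the preceding proof, $|D\bar u|\leq2We^4$ for $|z|<\tanh2$. It follows that $\bar u\geq c>0$ for $|z|\geq\tanh1$, so that
$$D(y',y)\geq c\quad\text{whenever}\quad d(y,y')\geq1.\tag{2.6}$$
Moreover, the image of $\{|z|<\tanh1\}$ under $D\bar u$ contains the disk of radius $c$. Above this disk, horizontal projection expands lengths by a factor of at most $\cosh1$. Thus $N$ sends every ball of radius $c/\cosh1$ into a ball of radius $1$. Together with (2.4), this proves (1).

In (2) we may take $\xi=e_0+e$. The upper bound is then (2.5). For the lower bound, let $y':=\cosh(1)e_0+\sinh(1)e$. Then $\sinh(1)\xi$ is $y'$ minus a positive multiple of $e_0$. Since $\langle X,e_0\rangle\leq0$, we obtain $\langle X[y'],\xi\rangle\geq c/\sinh1$.

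By (1), there exists $L_0$ such that the Gauss images $y$ and $y'$ of the ends of any geodesic segment of length $L_0$ are at least $1$ apart. Along such a segment,
$$c\leq D(y',y)=\int_0^{L_0}\langle T(t),y'\rangle\,dt=\int_0^{L_0}\!\!\int_t^{L_0}\kappa\,|\langle N,y'\rangle|\,dt'\,dt\leq C\int_0^{L_0}\kappa,$$
and (3) follows. $\square$

## 3 - Comparison theory.

**3.1 - The comparison map.** Let $X$ and $X'$ be future-convex embeddings of the same Hadamard surface $M$. Let $q:M\to\mathrm{SL}(2,\mathbb R)$ be the smooth map, unique up to sign, such that $dX'=q\,dX\,q^{-1}$ and $N'=qNq^{-1}$. Define
$$s:=qN\in\mathrm{SL}(2,\mathbb R),\qquad\psi:=\tfrac12\mathrm{Tr}(s),\qquad S:=\tfrac12(B+B').$$

**Lemma 3.1.1**

*The map $s$ satisfies*
$$ds=q\,dX\circ S,\tag{3.1}$$
$$\mathrm{div}(S^{-1}\nabla s)=\mathrm{Tr}(S)\,s,\tag{3.2}$$
$$ds\circ S^{-1}J=s\,dX=-dX'\,s.\tag{3.3}$$

**Proof:** Let $E:=\frac12(B'-B)$. Along any geodesic, we may choose the signs of the frames so that $q=F'F^{-1}$. Thus, by (2.3), $dq=qN\,dX\circ E$. Since $NvN=v$ for tangent vectors $v$, we obtain $ds=q\,dX\circ(E+B)$, which is (3.1). In an orthonormal eigenbasis $(v_i)$ of $E$,
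$$\mathrm{div}(q\,dX)=\sum_iqN\,dX(Ev_i)\,dX(v_i)+\mathrm{Tr}(B)\,qN=\mathrm{Tr}(E+B)\,s,$$
which is (3.2). Finally, (3.3) follows from (3.1) and $dX\circ J=N\,dX=-dX\,N$. $\square$

Let $\vec q$ denote the trace-free part of $q$. Taking traces yields
$$\langle\vec q,N\rangle=\psi\qquad\text{and}\qquad\langle\vec q,dX(v)\rangle=d\psi(S^{-1}v).\tag{3.4}$$
For $x_0\in M$, define $\beta_{x_0}(x):=\frac12\mathrm{Tr}\big(s(x)s(x_0)^{-1}\big)$.

**Lemma 3.1.2**

*Integrating along the geodesic from $x_0$ to $x$,*
$$\beta_{x_0}(x)\geq\cosh\Big(\frac12\int\kappa\Big)\geq1.\tag{3.5}$$
*Suppose in addition that $M$ is a visibility surface and that $X$ and $X'$ are full. Then $s/\beta_{x_0}$ extends continuously to $\partial_\infty M$. Its value at $\zeta$ is a non-zero multiple of $\lambda'\lambda^te_0$, where $[\lambda]=\partial N(\zeta)$ and $[\lambda']=\partial N'(\zeta)$.*

**Proof:** Along a geodesic leaving $x_0$, we have
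$$s=F'e_0F^{-1}=F'F^te_0\qquad\text{and}\qquad s\,s(x_0)^{-1}=F'(0)P'P^tF'(0)^{-1}.$$
Hence
$$\beta_{x_0}=\tfrac12\sum_{i,j}P'_{ij}P_{ij}\geq(P_{11}P_{22}P'_{11}P'_{22})^{1/2},$$
and (3.5) follows from Lemma 2.2.1.

Let $\lambda_j$ and $\lambda_j'$ be the columns of $F$ and $F'$, so that $s=\sum_j\lambda_j'\lambda_j^te_0$. By Lemma 2.2.2 and its proof, as $x$ tends to $\zeta$, both $\lambda_j/|\lambda_j|$ tend to the same unit vector $\lambda$ over $\partial N(\zeta)$. By Lemma 2.2.1, $F(0)^{-1}\lambda$ has positive entries, where $F(0)$ is now the initial frame of the ray to $\zeta$. The same holds for $X'$. Dividing $s$ and $\beta_{x_0}$ by $\sum_j|\lambda_j||\lambda_j'|$, we obtain the respective limits
$$\lambda'\lambda^te_0\qquad\text{and}\qquad\tfrac12\big(F'(0)^{-1}\lambda'\big)\cdot\big(F(0)^{-1}\lambda\big)>0,$$
and the result follows. $\square$

By (3.2), for every linear form $\ell$ on matrices, writing $\beta:=\beta_{x_0}$,
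$$\mathrm{div}\big(\beta^2S^{-1}\nabla(\ell(s)/\beta)\big)=0.\tag{3.6}$$
The function $\ell(s)/\beta$ therefore satisfies the strong maximum and minimum principles.

**Corollary 3.1.3**

*Two full future-convex embeddings of a visibility surface with $\partial N=\partial N'$ differ by a translation.*

**Proof:** Since $\lambda\lambda^te_0$ is trace-free, $\psi/\beta$ vanishes at infinity, and hence everywhere. By (3.4), $q=\pm1$, so that $dX'=dX$. $\square$

**3.2 - A Harnack inequality.** In this section and the next, $M$ is pinched and each of $X$ and $X'$ belongs to a pair of finite width, as in Section 2.3. Constants may depend on $\Lambda$ and on the two widths. We use a fixed euclidean norm on matrices.

Without bounds on the derivatives of $K$, equation (3.2) need not be uniformly elliptic. In two dimensions, however, a local bound on total mean curvature suffices. The argument combines Moser's logarithmic estimate with the classical oscillation argument on circles (c.f. [2]).

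**Lemma 3.2.1**

*For every $R$ there is a function $\epsilon_R$, tending to $0$ at $0$, with the following property. Suppose that $\psi>0$ over $M$, and that $N(z)$ and $N'(z)$ lie within distance $R$ of $e_0$. Then the oscillation of $X'-X$ over the ball of radius $R$ about $z$ is at most $\epsilon_R(\psi(z))$.*

**Proof:** Let $U_r$ denote the ball of radius $r$ about $z$, and let $C$ also depend on $R$. By Lemma 2.3.2, the quantities $N$, $N'$, $dX$, $dX'$, $q$ and $s$ are bounded over $U_{R+3}$. In particular, $1\leq\beta_z\leq C$ there.

Integrate $\Delta\langle X,e_0\rangle=\mathrm{Tr}(B)\langle N,e_0\rangle$ against a cut-off function, and do the same for $X'$. This bounds the integral of $\mathrm{Tr}(S)$ over $U_{R+2}$. Since $\mathrm{Det}(S)\geq-K\geq1/\Lambda$, we obtain
$$\int_{U_{R+2}}\mathrm{Tr}(S)+\mathrm{Tr}(S^{-1})\leq C.$$
Let $v:=\log\psi$ and $Q:=g(S^{-1}\nabla v,\nabla v)$. By (3.2), $\mathrm{div}(S^{-1}\nabla v)+Q=\mathrm{Tr}(S)$. Thus, for a cut-off function $\theta$ supported in $U_{R+2}$ and equal to $1$ on $U_{R+1}$,
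$$\int\theta^2Q\leq2\int\theta^2\,\mathrm{Tr}(S)+4\int g(S^{-1}\nabla\theta,\nabla\theta)\leq C.$$
The Cauchy-Schwarz inequality now gives
$$\int_{U_{R+1}}|\nabla v|+|S^{-1}\nabla v|\leq C.$$
There is therefore $r\in[R,R+1]$ such that $v$ has oscillation at most $C$ over $\partial U_r$. Applying the maximum and minimum principles to $\psi/\beta_z$, we find that $\psi\leq C\psi(z)$ over $U_R$. Consequently, by (3.4),
$$\int_{U_R}|\vec q\,|\leq C\int_{U_R}\psi\,(1+|S^{-1}\nabla v|)\leq C\psi(z).$$
Since $d(X'-X)=[\vec q,dX]\,q^{-1}$, the $L^1$ norm of $d(X'-X)$ over $U_R$ is at most $C\psi(z)$. Its $L^\infty$ norm is at most $C$, and the result follows from the Poincaré inequality. $\square$

**3.3 - Monotonicity along a leaf.** Denote $\chi:=\partial N'\circ\partial N^{-1}$. Let $a_t:=\mathrm{diag}(e^{t/2},e^{-t/2})$, and let $y_t:=a_te_0a_t^{-1}$ parametrise the geodesic from $p=0$ to $p=\infty$, which has unit normal $e_1$. By *recentring at $t$* we mean conjugating all embeddings by $a_t^{-1}$. This sends $y_t$ to $e_0$, and it leaves unchanged the widths, $\psi$ and the function
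$$\omega:=\langle X'-X,e_1\rangle.$$

**Lemma 3.3.1**

*Suppose that $\chi$ is not the identity, that it fixes $0$ and $\infty$, and that $\chi(p)\geq p$ for all $p\in\mathbb R$. Then, for a suitable choice of the sign of $q$, $\psi>0$ over $M$. Furthermore, there is a smooth curve $z:\mathbb R\to M$ such that, for all $r$, the points $N(z(r))$ and $N'(z(r))$ lie within distance $C$ of $y_r$, and*
$$\frac d{dr}\,\omega(z(r))\leq-\frac1C\,\psi(z(r)).\tag{3.7}$$

**Proof:** By Lemma 3.1.2, we may choose the sign so that the boundary value of $s/\beta$ over every $p\in\mathbb R$ is a positive multiple of
$$\begin{pmatrix}\chi(p)&-p\chi(p)\\1&-p\end{pmatrix}.$$
By the strong maximum principle, throughout $M$,
$$\psi>0,\qquad s_{21}>0,\qquad s_{12}<0.$$

Let $\eta:=\frac12\mathrm{Tr}(e_1s)=\frac12(s_{11}-s_{22})$. The boundary values of $\eta/\beta$ have the sign of $p+\chi(p)$. They thus vanish only over $0$ and $\infty$, and have opposite signs on the two complementary arcs.

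Zero is a regular value of $\eta$. Indeed, if $\eta$ and $d\eta$ vanished at the same point, then, by (3.1), $e_1q$ would be scalar there, although its determinant is $-1$. By the maximum principle, no component of $\{\eta=0\}$ is closed or has both ends at the same ideal point. We may therefore choose a component $\Gamma$ joining the ideal points over $0$ and $\infty$.

We now locate $\Gamma$. Let $x_t:=N^{-1}(y_t)$, and recentre at $t$. The hypotheses on $\chi$ are preserved, and by quasi-symmetry
$$1\leq\chi(1)\leq C|\chi(-1)|\leq C.$$
The quasi-isometry $N'\circ N^{-1}$ thus fixes $0$ and $\infty$ and sends $1$ into $[1,C]$, so it moves $e_0$ a bounded distance. Hence $d(N'(x_t),y_t)\leq C$, and $s(x_t)$ is bounded after recentring at $t$.

Along $\Gamma$, we have $s_{11}=s_{22}=\psi$ and $\psi^2-s_{12}s_{21}=1$. For $x\in\Gamma$, let
$$t=t(x):=\tfrac12\log(-s_{12}/s_{21}).$$
After recentring at $t$, every entry of $s(x)$ has modulus at most $1$, so that $\beta_{x_t}(x)\leq C$. By (3.5) and Lemma 2.3.2(3), $d(x,x_t)\leq C$. Thus, in the original normalisation,
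$$d(N(x),y_t)\leq C,\qquad d(N'(x),y_t)\leq C,\qquad s_{21}(x)\leq e^{-t}.\tag{3.8}$$
In particular, $t(x)$ tends to $-\infty$ and $+\infty$ at the two ends of $\Gamma$.

Let $\xi:=\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right)$, and let $b:=b_\xi+b'_\xi$ be the sum of the functions given by Lemma 2.3.2(2) for $X$ and $X'$. Then $db=\frac12d(X+X')_{21}$. Since $\langle y_t,\xi\rangle=-\frac12e^{-t}$, it follows by (3.8) that the function $r:=-\log b$ satisfies $|r-t|\leq C$ along $\Gamma$.

Denote $\alpha:=ds\circ S^{-1}J$. By (3.3), $dX=s^{-1}\alpha$ and $dX'=-\alpha s^{-1}$. Taking lower-left entries gives, at points of $\Gamma$,
$$db=-s_{21}\;d\eta\circ S^{-1}J.$$
This does not vanish on the tangent vector $J\nabla\eta$ of $\Gamma$. Thus $r:\Gamma\to\mathbb R$ is a diffeomorphism, and we let $z$ be its inverse. Finally, the lower-left entry of $s\,dX+dX'\,s=0$ reads, at points of $\Gamma$,
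$$s_{21}\,d\omega=2\psi\,db.$$
Hence $d\omega/dr=-2\psi e^{-r}/s_{21}$ along $\Gamma$, and the result follows from (3.8). $\square$

**Theorem 3.3.2**

*Two pairs of finite width, with the same pinched surfaces $M_\pm$ and the same gluing map, differ by an element of $\mathrm{SO}_0(2,1)\ltimes\mathbb R^{2,1}$.*

**Proof:** Let $(X_1,X_2)$ and $(X_1',X_2')$ be the associated future-convex embeddings, and denote $V_i:=X_i'-X_i$. Since the gluing maps coincide, $\chi:=\partial N_i'\circ\partial N_i^{-1}$ does not depend on $i$.

Suppose first that $\chi$ is a Möbius map. After an isometry, it is the identity, and each $V_i$ is constant by Corollary 3.1.3. The function $\langle V_1+V_2,\cdot\rangle=f-f'$ is bounded over $\mathbb H^2$, so that $V_1+V_2=0$. The two pairs thus differ by a translation.

Suppose now that $\chi$ is not a Möbius map. By Thurston's theorem [22], every orientation-preserving homeomorphism of the circle is the boundary value of a left earthquake, and also of a right earthquake. Apply an isometry to the second pair so that such an earthquake is the identity on a stratum containing, or bounded by, some leaf. Then $\chi$ fixes the ends of this leaf and moves all points weakly in the same direction. After moving the leaf to $(0,\infty)$ and choosing the appropriate side for the earthquake, the hypotheses of Lemma 3.3.1 hold for both values of $i$.

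Let $z_i$ be the resulting curves, and define
$$\Omega(r):=\langle V_1(z_1(r))+V_2(z_2(r)),e_1\rangle.$$
By (3.7),
$$\dot\Omega\leq-\frac1C\big(\psi_1\circ z_1+\psi_2\circ z_2\big)<0.\tag{3.9}$$
Recentre at $r$. By Lemma 2.3.2, $X_i(z_i(r))-X_i[e_0]$ and $X_i'(z_i(r))-X_i'[e_0]$ are bounded independently of $r$. By Lemma 2.3.1, so too are $X_1[e_0]+X_2[e_0]$ and $X_1'[e_0]+X_2'[e_0]$. Thus $\Omega$ is bounded. By (3.9), there is a sequence $r_m\to+\infty$ along which both $\psi_1\circ z_1$ and $\psi_2\circ z_2$ tend to $0$.

Fix $\rho>0$, recentre at $r_m$, and let $y^\pm:=\cosh(\rho)e_0\pm\sinh(\rho)e_1$. The maxima defining $u_i(y^\pm)$ and $u_i'(y^\pm)$ are attained in a ball about $z_i(r_m)$ whose radius is independent of $m$. By Lemma 3.2.1, the oscillation of $V_i$ over this ball tends to $0$. Hence
$$u_i'(y^\pm)-u_i(y^\pm)=\langle V_i(z_i(r_m)),y^\pm\rangle+o(1).$$
Summing over $i$, and subtracting the relations for the two signs, we obtain
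$$\sinh(\rho)\,|\Omega(r_m)|\leq W+W'+o(1).$$
Since $\rho$ is arbitrary and $\Omega$ is monotone, $\Omega$ tends to $0$ at $+\infty$. In the same way, it tends to $0$ at $-\infty$. This contradicts (3.9). $\square$

## 4 - Compactness.

**4.1 - Local compactness.** Throughout this section, $(g_m)$ is a sequence of Hadamard metrics on a fixed disk $M$, converging smoothly on compact sets to a Hadamard metric $g$. For all $m$, $X_m$ is a future-convex embedding of $g_m$. We fix $x_0\in M$ and suppose that $(X_m(x_0))$ is bounded.

**Lemma 4.1.1**

*If $(N_m)$ is bounded over every compact set, then $(X_m)$ subconverges smoothly on compact sets to a future-convex embedding of $g$.*

**Proof:** On compact sets, the horizontal projections are uniformly bi-Lipschitz, and the graph functions $w_m$ satisfy $|Dw_m|\leq1-\epsilon$. The right-hand side of (2.2) is therefore locally bounded above and below by positive constants.

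By the Alexandrov-Heinz theorem, the $w_m$ are locally uniformly strictly convex. Caffarelli's interior estimates (see [11]) then give $C^{1,\alpha}$ bounds. The right-hand side of (2.2) is now bounded in $C^\alpha$, and his estimates for Hölder densities give $C^{2,\alpha}$ bounds.

By (2.1), $C^{k,\alpha}$ bounds on $w_m$, for $k\geq2$, give $C^{k,\alpha}$ bounds on $X_m$, and hence on the curvature as a function of the horizontal coordinates. The Schauder estimates thus yield bounds to all orders. $\square$

For a non-zero $v\in T_{x_0}M$, let $\zeta_m(v)$ and $\zeta(v)$ denote the ideal endpoints of the rays of $g_m$ and $g$ with initial velocity $v$.

**Lemma 4.1.2**

*Suppose that $X_m$ is directed by $\varphi_m$. Suppose also that there is a homeomorphism $\varphi$ such that $\varphi_m(\zeta_m(v))\to\varphi(\zeta(v))$ for all $v$. Then $(X_m)$ subconverges to an embedding directed by $\varphi$.*

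**Proof:** Let $x_m\to x$, and let $v_m$ be the unit vector at $x_m$ pointing to $\zeta_m(v)$. By convexity of the distance, the ray that it generates stays within $d(x_m,x_0)$ of the ray generated by $v$. Hence $v_m$ converges to the unit vector at $x$ pointing to $\zeta(v)$.

Suppose that $N_m(x_m)$ tends to an ideal point $p$. Seen from $N_m(x_m)$, the angle between $e_0$ and $\varphi_m(\zeta_m(v))$ then tends to $0$ whenever $\varphi(\zeta(v))\neq p$. Since $X_m$ is directed by $\varphi_m$, it follows that all unit vectors at $x$, with at most one exception, lie in a closed half-circle. This is absurd. Lemma 4.1.1 therefore applies, and the condition of being directed passes to the limit. $\square$

**4.2 - Controlling the width.** The following estimate takes the place of the properness of the functional in [21].

**Theorem 4.2.1**

*The width of a pair of finite width is bounded in terms of $\Lambda$ and the constants of a quasi-isometry inducing its gluing map.*

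**Proof:** Suppose the contrary, and consider a sequence of such pairs with uniform constants and with widths $W_m\to\infty$. Denote $o:=e_0$, and normalise so that $f_m(o)/W_m\to1$. We pass to subsequences freely, and we often omit $m$.

For distinct $p,p'\in\partial_\infty\mathbb H^2$, let $\gamma_i(p,p')$ be the geodesic of $M_i$ with ends $\partial N_i^{-1}(p)$ and $\partial N_i^{-1}(p')$. We say that $\{p_1,p_2\}$ is *far* from $\{p_3,p_4\}$ whenever the distance from $\gamma_i(p_1,p_2)$ to $\gamma_i(p_3,p_4)$ tends to infinity with $m$. By the Morse lemma [8], this does not depend on $i$. We will contradict the uniform thinness of ideal quadrilaterals by means of the following claim.

*Let $\ell$ be a geodesic through $o$ and let $\delta>0$. Along a subsequence, there exist a point $y\in\ell$ at distance $\delta$ from $o$, and half-planes $H_1\subseteq H_0$ whose boundaries cross $\ell$ transversally at $y$ and $o$ respectively, with the following property. Any two ideal points outside $H_0$ are far from any two points interior to the ideal arc of $H_1$.*

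To prove this, let $y$ and $y^*$ be the two points of $\ell$ at distance $\delta$ from $o$. Since $y+y^*=2\cosh(\delta)o$, for large $m$ we have
$$\sum_{i=1}^2\big(D_i(y,o)+D_i(y^*,o)\big)=2\cosh(\delta)f(o)-f(y)-f(y^*)\geq(\cosh\delta-1)W_m.$$
We may thus suppose that $D_i(y,o)\geq\epsilon W_m$ for some fixed $i$ and some $\epsilon>0$. Let $c:[0,L]\to M_i$ be the geodesic from $N_i^{-1}(o)$ to $N_i^{-1}(y)$. The function $\langle T(t),y\rangle$ is decreasing, and $\langle T(0),y\rangle\leq\sinh\delta$. Hence
$$\epsilon W_m\leq\int_0^L\langle T(t),y\rangle\,dt\leq L\,\langle T(0),y\rangle\leq L\sinh\delta.$$
It follows that $L\to\infty$. By (2.4), $L\leq2W_me^{2\delta}$, so that $\langle T(0),y\rangle$ is also bounded below by a positive constant.

Let $H_0$ and $H_1$ be the limits of $H(T(0))$ and $H(T(L))$. By the last bound, $\partial H_0$ is transverse to $\ell$. By Lemma 2.2.1, $H_1\subseteq H_0$, so that $\partial H_1$ cannot be $\ell$, and is also transverse to it.

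Now let $p$ be an ideal point outside $H_0$. Seen from $o$, it makes an angle with $T(0)$ which exceeds $\pi/2$ by a definite amount. Since $X_i$ is directed by $\partial N_i$, the ray from $c(0)$ to $\partial N_i^{-1}(p)$ makes an angle with $\dot c(0)$ which is bounded below. Since $K\leq-1/\Lambda$, comparison with the angle of parallelism shows that this ray lies behind the perpendicular to $c$ at $c(t_0)$, for some $t_0$ independent of $m$. In the same way, the preimage of a point interior to the ideal arc of $H_1$ lies beyond the perpendicular at $c(L-t_1)$, for some $t_1$ independent of $m$. The two half-planes cut off by these perpendiculars are convex and lie at distance $L-t_0-t_1$ from each other. This proves the claim.

Apply the claim to some fixed geodesic with $\delta=1/n$, for every $n$, using a diagonal subsequence. We may suppose that the resulting half-planes $H_0^n$ converge to a half-plane $H$ with $o\in\partial H$. Since $H_1^n\subseteq H_0^n$, and since $\partial H_1^n$ passes within $1/n$ of $o$, the half-planes $H_1^n$ also converge to $H$.

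Apply the claim once more with $\ell=\partial H$ and $\delta=1$, obtaining half-planes $H_1'\subseteq H_0'$. By transversality, one end of $\ell$ lies outside $H_0'$, and the other is interior to the ideal arc of $H_1'$. Choose ideal points $p_1,p_4$ near the first end and $p_2,p_3$ near the second, with $p_1,p_2$ outside $H$ and $p_3,p_4$ interior to its ideal arc. Then $\{p_4,p_1\}$ is far from $\{p_2,p_3\}$. Using $H_0^n$ and $H_1^n$ for a large fixed $n$, we see that $\{p_1,p_2\}$ is also far from $\{p_3,p_4\}$.

However, ideal quadrilaterals in $M_1$ are uniformly thin, so that one of the two pairs of opposite sides lies at a distance bounded in terms of $\Lambda$ (see [8]). This contradiction completes the proof. $\square$

**4.3 - Approximation by closed surfaces.** Let $M_\pm$ and $\sigma$ be as in Theorem 1.1.1. By uniformisation and [24], we may write $M_\pm=(\mathbb D,g_\pm)$, where $g_\pm=e^{2\phi_\pm}h$, $h$ is the Poincaré metric and $\phi_\pm$ is bounded.

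**Lemma 4.3.1**

*There exist cocompact, torsion-free Fuchsian groups $\Gamma_{\pm,m}$, invariant metrics $g_{\pm,m}$ and homeomorphisms $\Phi_m$ of $\mathbb D$ such that*

1. *the $g_{\pm,m}$ are uniformly pinched, are uniformly bi-Lipschitz to $h$, and converge smoothly on compact sets to $g_\pm$, and*
2. *the $\Phi_m$ are uniformly quasiconformal, conjugate $\Gamma_{+,m}$ to $\Gamma_{-,m}$, and have boundary values $\sigma_m$ converging uniformly to $\sigma$.*

*If $g_-=h$, then we may take $g_{-,m}=h$.*

**Proof:** Let $\Phi$ be a quasiconformal extension of $\sigma$. By residual finiteness, we may choose groups $\Gamma_{+,m}$ whose Dirichlet domains at $0$ exhaust $\mathbb D$. Let $\mu_m$ be the $\Gamma_{+,m}$-invariant Beltrami coefficient which agrees with that of $\Phi$ over the Dirichlet domain. Let $\Phi_m$ be the quasiconformal homeomorphism of $\mathbb D$ with coefficient $\mu_m$ which agrees with $\Phi$ at three fixed boundary points. Then $\Phi_m\to\Phi$ uniformly [1]. The conjugate $\Gamma_{-,m}:=\Phi_m\Gamma_{+,m}\Phi_m^{-1}$ is a Fuchsian group, and it too has fundamental domains exhausting $\mathbb D$.

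Choose smooth $\Gamma_{\pm,m}$-invariant functions $K_{\pm,m}$, with values in $[-\Lambda,-1/\Lambda]$, which agree with $K_\pm$ over compact sets exhausting $\mathbb D$. The constants $-\frac12\log\Lambda$ and $\frac12\log\Lambda$ are respectively sub- and supersolutions of
$$\Delta_h\phi=-1-K_{\pm,m}e^{2\phi}.$$
There is therefore an invariant solution $\phi_{\pm,m}$ between them, and $g_{\pm,m}:=e^{2\phi_{\pm,m}}h$ has curvature $K_{\pm,m}$. By elliptic estimates, these solutions subconverge smoothly on compact sets to a bounded solution of the equation for $K_\pm$. By the Omori-Yau maximum principle, the only such solution is $\phi_\pm$. $\square$

## 5 - The Weyl problem.

**5.1 - Proof of Theorems 1.2.1 and 1.2.2.** We use the following result of Trapani & Valli [23], in the form given in Theorem 1.3.2 of [21]. Let $g$ be a negatively curved metric and $h$ a hyperbolic metric on a closed surface. Then there is a positive-definite Codazzi field $B$ of $g$ such that $g(B\cdot,B\cdot)$ is the pull-back of $h$ by a diffeomorphism isotopic to the identity.

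In this situation, $\mathrm{Det}(B)=-K$. By the fundamental theorem of surface theory, the universal cover then has a future-convex embedding whose Gauss map is a lift of this diffeomorphism.

**Theorem 5.1.1**

*For every Hadamard surface $M$ and every orientation-preserving homeomorphism $\varphi:\partial_\infty M\to\partial_\infty\mathbb H^2$, there is a future-convex embedding of $M$ directed by $\varphi$.*

**Proof:** Suppose first that $M$ is pinched and that $\varphi$ is quasi-symmetric. Apply Lemma 4.3.1 with $M_+=M$, $M_-=\mathbb H^2$ and $\sigma=\varphi$. By the above result, $g_{+,m}$ has a full embedding $X_m$ with $\partial N_m=\sigma_m$, which is therefore directed by $\sigma_m$. The rays of $g_{+,m}$ are uniform quasi-geodesics of $h$, so their endpoints converge to those of the corresponding rays of $g_+$. After translating the $X_m$, we conclude by Lemma 4.1.2.

In general, write $g=dr^2+j^2d\theta^2$ in polar coordinates about $x_0$. Let $K_m$ be a smooth negative function which equals $K$ for $r\leq m$ and equals $-1$ for $r\geq m+1$. Let $j_m$ solve $\partial_r^2j_m=-K_mj_m$ with the same initial data as $j$. Then $g_m:=dr^2+j_m^2d\theta^2$ is a pinched Hadamard metric which coincides with $g$ for $r\leq m$.

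Identify all the ideal boundaries by means of $\theta$. Since quasi-symmetric maps are dense among orientation-preserving homeomorphisms, we may choose $\varphi_m\to\varphi$ with $\varphi_m$ quasi-symmetric for $g_m$. The first case and Lemma 4.1.2 now yield the result. $\square$

Since these embeddings are entire graphs, Theorem 1.2.2 follows. When $M$ is a visibility surface, Lemma 2.2.2 shows that the map of Theorem 1.2.1 is well-defined. Together with Theorem 5.1.1, it also shows that this map is surjective. Injectivity is Corollary 3.1.3, and Theorem 1.2.1 follows. $\square$

**5.2 - Proof of Theorem 1.1.1.** By Theorem 3.3.2, only existence remains to be proven. We use Theorem 1.1.1 of [21], which states the following. Given two negatively curved metrics on a closed surface, their universal covers have isometric embeddings, respectively future- and past-convex, which are equivariant under a single representation with Fuchsian linear part.

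The Gauss maps of these embeddings descend to diffeomorphisms onto the same closed hyperbolic surface. The difference of their support functions is invariant, and hence bounded. They thus form a pair of finite width, whose gluing map is induced by the identity of the closed surface.

Apply this to the closed surfaces of Lemma 4.3.1, identified by a diffeomorphism isotopic to the map induced by $\Phi_m$. We obtain pairs $(X_{+,m},X_{-,m})$ of finite width for the metrics $g_{\pm,m}$, with gluing maps $\sigma_m$. By Theorem 4.2.1, their widths are uniformly bounded. By Lemma 2.3.2, the maps $N_{\pm,m}$ are therefore uniform quasi-isometries.

Normalise so that $X_{+,m}(0)=0$ and $N_{+,m}(0)=e_0$. The uniform quasi-isometries $N_{+,m}$ and $N_{-,m}\circ\Phi_m$ have the same boundary values, and so lie a uniformly bounded distance apart. Hence $N_{-,m}(0)$ is bounded. By Lemma 2.3.1, so too is $X_{-,m}(0)$.

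By Lemma 4.1.1, applied to $X_{+,m}$ and $-X_{-,m}$, the pairs subconverge to isometric embeddings $X_\pm$ of $M_\pm$. The limiting Gauss maps are quasi-isometries, and hence proper, so that $X_\pm$ are full. The support functions converge, so that the width is finite. Finally, the boundary values of uniform quasi-isometries pass to locally uniform limits, so that the gluing map is $\sigma$. $\square$

**Proof of Corollary 1.1.2:** Let $\sigma$ be induced by the identity of the universal cover. The Gauss maps of a pair of finite width remain a bounded distance apart if and only if its gluing map is $\sigma$. Existence and uniqueness thus follow from Theorem 1.1.1.

For every deck transformation $\gamma$, the pair $(X_+\circ\gamma,X_-\circ\gamma)$ has the same properties. It therefore equals $(\rho(\gamma)X_+,\rho(\gamma)X_-)$ for a unique isometry $\rho(\gamma)$, and $\rho$ is a representation. The diffeomorphism $N_+$ conjugates the deck action to the action of the linear part of $\rho$, which is consequently discrete and faithful. $\square$
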